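# When do the two errors cancel? An exact criterion for the Laplace-transform method in quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsaur and Wang solve the stationary Schrödinger equation by a Laplace transform in which boundary terms are omitted and the inversion is done by residues. Báez and Santos (2025 *Eur. J. Phys.* **46** 025401) pointed out that neither step is legitimate, and observed in examples that the two errors cancel. We give a necessary and sufficient condition for this cancellation, valid for every linear differential equation with polynomial coefficients and every simple closed contour. A solution is obtained exactly when its Lagrange concomitant with certain entire solutions of the adjoint equation vanishes. For polynomial solutions of second-order equations, this reduces to one polynomial identity, which we solve for the whole Jacobi family. The cancellation can fail: in the usual variables, the method misses every bound state of the modified Pöschl–Teller well with half-odd-integer $\ell$, one of the examples for which it was believed to work. We also determine exactly which levels it finds for a family of non-solvable potentials, and show that one free constant restores the missing states.

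## 1. Introduction

Many bound-state problems of one-dimensional quantum mechanics reduce to a linear differential equation with polynomial coefficients. The Laplace transform is attractive for such equations because it exchanges their order with the degree of their coefficients. The price is a set of boundary terms, which make the transformed equation inhomogeneous.

Tsaur and Wang (TW) [1] proposed to drop these terms and to invert the transform by taking residues. Báez and Santos (BS) [2] showed that both steps misuse the Laplace transform, in contrast with the treatments of [3, 4]. For the harmonic, Morse and modified Pöschl–Teller oscillators they found that the errors compensate, and they concluded that the final results are correct. They gave no condition for this compensation.

One half of the question has a classical answer. A closed Laplace contour integral of a solution of the homogeneous transformed equation always solves the original equation [5, 6]. Galler, Canfield and Freericks [7, 8] used this fact for the problems of confluent hypergeometric type, and referred to TW for the Pöschl–Teller case. In the theory of $E$-functions, the boundary terms are handled by working modulo holomorphic functions or by multiplying the equation by a power of the variable, and it is known that the transformed equation may have too few solutions [9, 10].

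The aim of this paper is to settle the other half: which solutions does TW's method find? The tool is the duality for differential operators on holomorphic functions developed by Komatsu [11] and applied to local solvability by Tajima [12]. To our knowledge, the resulting criterion (theorem 1(b)) and its consequences (theorems 2–4) are new. We take TW's method, and its variables, as they are described in [2].

## 2. Some properties of the Laplace transform

Consider the equation

$$
Pv\equiv\sum_{k=0}^r p_k(\xi)\,v^{(k)}(\xi)=0, \tag{1}
$$

where $r\ge1$, the $p_k$ are polynomials and $p_r\not\equiv0$. Let $v$ be an entire function of exponential type, and let $V=\mathcal L[v]=\int_0^\infty d\xi\,e^{-s\xi}v(\xi)$. The rules for transforming derivatives and powers of $\xi$ give $\mathcal L[Pv]=\hat PV-B_v$, where

$$
\hat PV=\sum_{k=0}^r p_k(-\partial_s)\,[s^kV],\qquad
B_v(s)=\sum_{k=1}^r\sum_{i=0}^{k-1}v^{(k-1-i)}(0)\,p_k(-\partial_s)\,s^i. \tag{2}
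$$

The polynomial $B_v$ is what TW omit. We write $b(s)$ for the coefficient of the highest derivative in $\hat P$.

Three further facts are needed. The first concerns contour integrals. Let $C$ be a positively oriented, piecewise smooth, simple closed curve that avoids the zeros of $b$, and let $D$ be its interior. For $F$ holomorphic and single-valued near $C$, define

$$
T_C[F](\xi)=\frac1{2\pi i}\oint_C ds\,e^{s\xi}F(s). \tag{3}
$$

We denote by $\mathcal E_C$ the space of all functions of this form. Cauchy's formula splits $F$ as $V+R$. Here $R$ is holomorphic on and inside $C$, while $V$ is holomorphic on and outside $C$ and vanishes at infinity. Then $T_C[R]=0$, and for large $\operatorname{Re}s$,

$$
\mathcal L\big[T_C[F]\big](s)=\frac1{2\pi i}\oint_C dt\,\frac{F(t)}{s-t}=V(s). \tag{4}
$$

Thus $V$ is the true Laplace transform of $T_C[F]$. A nonzero polynomial belongs to $\mathcal E_C$ if and only if $0\in D$. If $C$ is the circle $|s|=\rho$, the expansion $V=\sum_kv^{(k)}(0)s^{-k-1}$ shows that $\mathcal E_C$ consists of all entire functions of exponential type less than $\rho$.

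The second fact is Lagrange's identity [5], $uPv-vP^*u=\frac{d}{d\xi}[u,v]$. The adjoint operator and the concomitant are

$$
P^*u=\sum_{k=0}^r(-1)^k(p_ku)^{(k)},\qquad
[u,v]=\sum_{k=1}^r\sum_{i=0}^{k-1}(-1)^i(p_ku)^{(i)}\,v^{(k-1-i)}. \tag{5}
$$

In particular, $[u,v]$ is constant when $Pv=0$ and $P^*u=0$.

The third fact is the index theorem of Komatsu and Malgrange [11, 13]. Let $\mathcal O(D)$ be the space of holomorphic functions on the simply connected domain $D$, with uniform convergence on compact sets. Suppose that a linear differential operator has coefficients in $\mathcal O(D)$ and that its leading coefficient has finitely many zeros in $D$. Then its range in $\mathcal O(D)$ has finite codimension. By the open mapping theorem, the range is therefore closed.

## 3. Criterion for the cancellation

TW's method consists of the following steps:

1. Replace the correct equation $\hat PV=B_v$ by $\hat PW=0$.
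2. Choose a solution $W$ that is single-valued near a contour $C$.
3. Take $v=T_C[W]$.

When $W$ is meromorphic inside $C$, the last step is TW's sum of residues. We also allow essential singularities and branch cuts inside $C$. A function $v$ is called *recovered on $C$* if these steps produce it, and *lost* if it is recovered on no contour.

Introduce the two spaces

$$
\mathcal S_C=\{v\in\mathcal E_C:\ Pv=0\},\qquad
\mathcal S_C^*=\{u:\ u(-\xi)\in\mathcal E_C,\ P^*u=0\}.
$$

Each has dimension at most $r$.

**Theorem 1.**

*(a) If $\hat PW=0$ near $C$, then $v=T_C[W]$ belongs to $\mathcal S_C$. Moreover, $W=\mathcal L[v]+R$, where $R$ is holomorphic on and inside $C$ and satisfies $\hat PR=-B_v$.*

*(b) A solution $v\in\mathcal S_C$ is recovered on $C$ if and only if*

$$
[u,v]=0\quad\text{for all }u\in\mathcal S_C^*. \tag{6}
$$

*Hence the recovered solutions form a subspace of $\mathcal S_C$ whose codimension is the rank of the matrix $[u_i,v_j]$, taken over bases of the two spaces.*

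*Proof.* Integration by parts on a closed curve gives $P\,T_C[W]=T_C[\hat PW]=0$. By (4), $W=V+R$ with $V=\mathcal L[v]$. Since $\hat PV=B_v$, we obtain $\hat PR=-B_v$. This proves (a).

Conversely, let $v\in\mathcal S_C$ and suppose that $\hat PR=-B_v$ has a solution $R\in\mathcal O(D)$. This solution continues across $C$, because $b$ does not vanish there. Then $W=V+R$ satisfies $\hat PW=0$ and $T_C[W]=v$. Therefore $v$ is recovered on $C$ if and only if $B_v\in\hat P\,\mathcal O(D)$.

This range is closed. By the Hahn–Banach theorem, it contains $B_v$ if and only if $\Lambda(B_v)=0$ for every continuous linear functional $\Lambda$ on $\mathcal O(D)$ with $\Lambda\circ\hat P=0$.

To identify these functionals, associate with each $\Lambda$ the function

$$
u(\xi)=\Lambda(e^{-s\xi}).
$$

The functional is represented by a measure $\nu$ with compact support in $D$. Hence $u(-\xi)=T_C[F](\xi)$ with $F(t)=\int d\nu(s)/(t-s)$, so $u(-\xi)\in\mathcal E_C$. Every element $T_C[F]$ of $\mathcal E_C$ arises in this way: take $\Lambda(f)=(2\pi i)^{-1}\oint ds\,fF$ along a curve just inside $C$. Furthermore, $u=0$ implies that $\Lambda$ annihilates all polynomials, and then $\Lambda=0$ by Runge's theorem.

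Now use the identity

$$
p_k(-\partial_s)\big[s^ie^{-s\xi}\big]=(-\partial_\xi)^i\big[p_k(\xi)e^{-s\xi}\big]. \tag{7}
$$

Setting $i=k$, summing over $k$ and applying $\Lambda$ gives $(\Lambda\circ\hat P)(e^{-s\xi})=P^*u$. Thus $\Lambda\circ\hat P=0$ if and only if $u\in\mathcal S_C^*$.

Applying $\Lambda$ to (7) at $\xi=0$ gives

$$
\Lambda\big(p_k(-\partial_s)s^i\big)=(-1)^i(p_ku)^{(i)}(0).
$$

Comparison of (2) with (5) now shows that $\Lambda(B_v)=[u,v]$, which proves (b). ∎

Part (a) describes the mechanism behind the observation of BS. The first error adds a function $R$ to the true transform, and the second error removes it. For the harmonic ground state, TW's function is $W=e^{-s^2/4}/s$, with $V=1/s$ and $R=(e^{-s^2/4}-1)/s$. Part (b) says when such an $R$ exists.

## 4. Application to the stationary one-dimensional Schrödinger equation

We use units in which the Schrödinger equation reads $-\psi''+U\psi=E\psi$. After the usual changes of variable it takes the form

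$$
Pv=\sigma v''+\tau v'+\lambda v=0, \tag{8}
$$

with polynomial $\sigma$, $\tau$ and $\lambda$. In this case

$$
P^*u=\sigma u''+(2\sigma'-\tau)u'+(\sigma''-\tau'+\lambda)u,\qquad
[u,v]=\sigma(uv'-u'v)+(\tau-\sigma')uv. \tag{9}
$$

In the solvable models, $v$ is a polynomial times $e^{s_0\xi}$. Removing the exponential replaces $\tau$ by $\tau+2s_0\sigma$, modifies $\lambda$, and merely translates the variable $s$ in $\hat P$. We may therefore take $v$ to be a polynomial. The criterion then becomes algebraic.

**Theorem 2.** *Let $v\ne0$ be a polynomial solution of (8). If some polynomial $u$ satisfies*

$$
\sigma(uv'-u'v)+(\tau-\sigma')uv=1, \tag{10}
$$

*then $v$ is lost. Otherwise $\hat PW=0$ has a solution with a pole at $s=0$ such that $v=\operatorname{Res}_{s=0}\,e^{s\xi}W(s)$.*

*Proof.* If (10) holds, Lagrange's identity gives $P^*u=0$. A contour that recovers $v$ must enclose the origin. For such a contour $u\in\mathcal S_C^*$, and (6) is violated. Hence $v$ is lost.

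If $v$ is recovered on a small circle $|s|=\epsilon$, then $W=\mathcal L[v]+R$ has a pole at the origin and no other singularity inside the circle. So $v$ is the stated residue.

Suppose instead that $v$ is recovered on no small circle. By theorem 1, for every small $\epsilon$ there is an entire solution $u$ of (10) of exponential type less than $\epsilon$. We show that it is a polynomial when $\epsilon$ is small enough. Write (10) as

$$
q_1u'+q_0u=1,\qquad q_1=-\sigma v,\quad q_0=\sigma v'+(\tau-\sigma')v.
$$

If $\deg q_0<\deg q_1$, then $|u'|\le h(1+|u|/|\xi|)$ for some constant $h$ and large $|\xi|$. Gronwall's inequality along rays gives polynomial growth, so $u$ is a polynomial.

If $\deg q_0\ge\deg q_1$, then $|u|\le h(1+|u'|)$ for large $|\xi|$, where $h>0$ depends only on $q_0$ and $q_1$. Put $M(\rho)=\max_{|\xi|=\rho}|u|$. Cauchy's estimate on discs of radius $4h$ yields

$$
M(\rho)\le h+\tfrac14M(\rho+4h).
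$$

For nonconstant $u$ we eventually have $M(\rho)\ge2h$, and hence $M(\rho+4h)\ge2M(\rho)$. The type of $u$ is then at least $(\ln2)/4h$. Choosing $\epsilon$ below this value forces $u$ to be constant. ∎

Counting degrees in (10) decides most cases. Let $n=\deg v$, $m=\deg u$ and $d=\deg\sigma$. All terms on the left-hand side except $\tau uv$ have degree at most $d-1+m+n$. This has two consequences.

**(A)** If $\deg\tau\ge\max(d,1)$, the term $\tau uv$ cannot be cancelled. *No polynomial solution is lost.*

**(B)** If $d\ge2$ and $\deg\tau<d$, the coefficient of $\xi^{d-1+m+n}$ must vanish. *A solution can be lost only if $m=n-d+\tau_{d-1}/\sigma_d$ is a nonnegative integer.* Here the subscripts label the coefficients of the corresponding powers of $\xi$.

Rule (A) covers the harmonic, Morse and Coulomb problems. It also covers the polynomial states of the quasi-exactly solvable sextic oscillator [14] and of the rationally extended oscillators [15], whose transformed equations are of higher order.

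The problems of Pöschl–Teller type fall under rule (B). They lead to Jacobi's equation,

$$
(1-\xi^2)v''+[\beta-\alpha-(\alpha+\beta+2)\xi]v'+n(n+\alpha+\beta+1)v=0. \tag{11}
$$

**Theorem 3.** *Let $\alpha,\beta\in\mathbb C$. A polynomial solution of (11) of degree $n$ is lost if and only if*

$$
m\equiv n+\alpha+\beta\in\{0,1,2,\ldots\}\quad\text{and}\quad\alpha\notin\{-n,-n+1,\ldots,m\}. \tag{12}
$$

*Proof.* Rule (B) gives the first condition, which we now assume. By (9), the adjoint equation is

$$
(1-\xi^2)u''+[\alpha-\beta-(2-\alpha-\beta)\xi]u'+m(n+1)u=0.
$$

This is (11) with $(n,\alpha,\beta)$ replaced by $(m,-\alpha,-\beta)$.

By inspection of the highest power, a polynomial solution of (11) has degree $n$ or $-m-1$. Likewise, a polynomial solution of the adjoint has degree $m$ or $-n-1$. The negative values are impossible, so both solutions are unique up to a factor.

They are the Jacobi polynomials $v=P_n^{(\alpha,\beta)}$ and $u=P_m^{(-\alpha,-\beta)}$. Their leading coefficients, $(m+1)_n/(2^nn!)$ and $(n+1)_m/(2^mm!)$, are nonzero [16]. We evaluate the constant $[u,v]$ at $\xi=1$, using $P_n^{(\alpha,\beta)}(1)=(\alpha+1)_n/n!$:

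$$
[u,v]=-2\alpha\,u(1)v(1)=\frac{2(-1)^{m+1}}{n!\,m!}\prod_{j=-n}^{m}(\alpha-j). \tag{13}
$$

Equation (10) has a polynomial solution exactly when this number is nonzero. ∎

For the modified Pöschl–Teller well $U=-\ell(\ell+1)\operatorname{sech}^2x$, one sets $\xi=\tanh x$ and $\psi=(1-\xi^2)^{\mu/2}v$. The bound states have $\alpha=\beta=\mu=\ell-n>0$ and $m=2\ell-n$. Condition (12) then says that $2\ell$ is an integer while $\ell$ is not, whatever the value of $n$.

For $U=g(g-1)/\sin^2x$ with $g\ge1$, one sets $\xi=\cos x$ and $\psi=v\sin^gx$, so that $\alpha=\beta=g-\frac12$. Condition (12) now says that $g$ is an integer. Table 1 collects these results.

**Table 1.** Polynomial states lost by TW's method. In the fourth row, $H$ is the Wronskian of Hermite polynomials that defines the extension [15].

| System | $\sigma$ | $\tau$ | Lost states |
|---|---|---|---|
| Harmonic oscillator | $1$ | $-2\xi$ | None |
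| Morse, Coulomb | $\xi$ | $\text{const}-\xi$ | None |
| Sextic oscillator | $1$ | $-2\xi^3$ | None |
| Rationally extended oscillator | $H$ | $-2(\xi H+H')$ | None |
| Modified Pöschl–Teller | $1-\xi^2$ | $-2(\mu+1)\xi$ | All if $\ell=\frac12,\frac32,\ldots$; otherwise none |
| Trigonometric Pöschl–Teller | $1-\xi^2$ | $-(2g+1)\xi$ | All if $g=1,2,\ldots$; otherwise none |
| Infinite square well ($g=1$) | $1-\xi^2$ | $-3\xi$ | All |

Theorem 1 does not require elementary wavefunctions. Consider a particle in the box $0<x<\pi$ with $U=a_1\cos x+a_2\cos^2x$, where $a_1$ and $a_2$ are real. The substitution $\psi=v(\cos x)\sin x$ gives

$$
(1-\xi^2)v''-3\xi v'+(E-1-a_1\xi-a_2\xi^2)v=0, \tag{14}
$$

for which $b(s)=-(s^2+a_2)$.

**Theorem 4.** *Apply TW's method to (14) on a circle $|s|=\rho>|a_2|^{1/2}$. It produces a nonzero function if and only if $E$ is an eigenvalue for Dirichlet conditions at $x=0,\pi$ and is not an eigenvalue for Neumann conditions. That function gives the Dirichlet eigenfunction.*

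*Proof.* Single-valued solutions of $\hat PW=0$ continue throughout $|s|>|a_2|^{1/2}$, so the outcome does not depend on $\rho$. By (9), the adjoint of (14) is

$$
(1-\xi^2)u''-\xi u'+(E-a_1\xi-a_2\xi^2)u=0.
$$

This is the original Schrödinger equation for $\chi(x)=u(\cos x)$.

After division by $1-\xi^2$, both equations have bounded coefficients at infinity. Their entire solutions are thus of exponential type, by Gronwall's inequality. For large $\rho$, the spaces $\mathcal S_C$ and $\mathcal S_C^*$ therefore consist of all the entire solutions.

Every solution of the Schrödinger equation is entire in $x$, and $U$ is even about both $0$ and $\pi$. The Dirichlet eigenfunctions are consequently the odd $2\pi$-periodic solutions, that is, those of the form $v(\cos x)\sin x$ with $v$ entire. The Neumann eigenfunctions are the even $2\pi$-periodic solutions, that is, those of the form $u(\cos x)$ with $u$ entire.

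Finally, differentiation gives $[u,v]=\psi\chi'-\psi'\chi$. This Wronskian is nonzero whenever both eigenfunctions exist, because they have opposite parity. Theorem 1 completes the proof. ∎

The method thus fails precisely when two periodic solutions coexist, which means that a gap of the associated periodic potential closes. Known results on coexistence then give the following cases.

- For $U=0$, every Dirichlet eigenvalue is also a Neumann eigenvalue, and no level is recovered.
- For $U=a_1\cos x$ with $a_1\ne0$, coexistence never occurs, by Ince's theorem on Mathieu's equation [5, 17]. Every level is recovered.
- For $U=-\kappa t\cos x-\kappa^2\cos^2x$ with $\kappa>0$ and $t\ge0$, coexistence requires $t$ to be an odd integer. If $t=2N+1$, it occurs at all Dirichlet levels except the lowest $N$. These results are due to Magnus and Winkler and to Djakov and Mityagin [17, 18]; see proposition 1 and theorem 1 of [19]. Hence every level is recovered unless $t=2N+1$, in which case exactly the lowest $N$ are.

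## 5. Reassessment of TW's approach

The simplest failure can be checked by hand. The well $U=-\frac34\operatorname{sech}^2x$, which has $\ell=\frac12$, binds the state $\psi=\operatorname{sech}^{1/2}x$. Here $\mu=\frac12$ and $v=1$, and (10) is solved by $u=-\xi$. TW's equation is

$$
\hat PW=-s^2W''-sW'+(1+s^2)W=0, \tag{15}
$$

whose solutions are the modified Bessel functions

$$
I_1(s),\qquad K_1(s)=s^{-1}+I_1(s)\ln s+\text{(an entire function)}.
$$

The only single-valued solutions are multiples of $I_1$, and they give zero. The function $s^\ell k_\ell(s)$ listed for this state in [2] is proportional to $K_1$. It has a branch point at the origin and so has no residue there.

Wrapping the contour around the cut on the negative axis does not help. That integral converges for $\xi>1$ and equals

$$
1+\int_0^\infty dt\,e^{-t\xi}I_1(t)=\frac{\xi}{\sqrt{\xi^2-1}}.
$$

This is the second solution, which corresponds to the non-normalizable function $\psi=\sinh x\operatorname{sech}^{1/2}x$.

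One might instead discard the logarithm and keep the term $s^{-1}$. This does give $v=1$ here, but it is not a valid rule. For $U=\xi^6-3\xi^2$ and $\psi=e^{-\xi^4/4}v$, the equations are

$$
v''-2\xi^3v'+Ev=0,\qquad 2(sW)'''+(s^2+E)W=0.
$$

For *every* $E$, Frobenius' method gives a solution $W=s^{-1}-\frac14Es\ln s+O(s)$. Discarding the logarithm would give $v=1$, which is a solution only for $E=0$. In this problem, it is the absence of the logarithm that fixes the energy.

The criterion suggests a valid repair, which sharpens the device of multiplying by a power of $\xi$ mentioned in section 1.

**Corollary.** *Suppose that $\sigma(\xi_0)=0$ in (8). Replace TW's equation by*

$$
\hat PW=c\,e^{-\xi_0s}, \tag{16}
$$

*with $c$ a free constant. Then, for every contour $C$, the functions $T_C[W]$ are exactly the elements of $\mathcal S_C$.*

*Proof.* The operator $(\xi-\xi_0)P$ has the same entire solutions as $P$. Its transform is $-(\partial_s+\xi_0)\hat P$, whose homogeneous equation is equivalent to (16). Its coefficients $\tilde\sigma=(\xi-\xi_0)\sigma$ and $\tilde\tau=(\xi-\xi_0)\tau$ satisfy $\tilde\sigma=\tilde\sigma'=\tilde\tau=0$ at $\xi_0$. By (9), the concomitant of any two entire functions vanishes there, so (6) always holds. ∎

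This applies to all the failures found in section 4. For the operator in (15), the function $W=e^{-s}/s$ satisfies $\hat PW=-e^{-s}$, and the residue of $e^{s\xi}W$ is $v=1$.

We turn finally to the true inverse transform of $W$, which BS studied numerically for the harmonic ground state. Recall that a function holomorphic and polynomially bounded in a right half-plane is the Laplace transform of a unique distribution $f$ supported in $[0,\infty)$ [20].

If $W=\mathcal L[f]$ and $\hat PW=0$, then $Pf=0$ on the whole real line, since derivatives of distributions produce no boundary terms. On an interval where $\sigma\ne0$, distributional solutions are ordinary solutions. As $f=0$ for $\xi<0$, uniqueness forces *$f$ to vanish up to the first nonnegative zero of $\sigma$*.

For the harmonic oscillator $\sigma=1$, so at no energy is a nonzero $W$ the transform of a distribution. For the modified Pöschl–Teller well, $W=s^{\mu-1/2}K_{\ell+1/2}(s)$ does have an inverse, but that inverse vanishes on the whole physical interval $|\xi|<1$.

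The divergence found in [2] can also be computed. Truncate the Bromwich integral of $e^{-s^2/4}/s$ at $|\operatorname{Im}s|=\gamma$, and move the line to $\operatorname{Re}s=0^+$. This gives

$$
v_\gamma(\xi)=\frac12+\frac1\pi\operatorname{Im}\int_0^\gamma dy\,\frac{e^{y^2/4+iy\xi}-1}{y}.
$$

The contribution of $0<y<1$ is bounded uniformly for real $\xi$. On $1<y<\gamma$, write

$$
\frac{e^{y^2/4+iy\xi}}{y}=\eta(y)\,\partial_ye^{y^2/4+iy\xi},\qquad \eta(y)=\frac1{y(y/2+i\xi)},
$$

and integrate by parts. Since $|\eta'|\le4/y^3$, the remaining integral is $O(\gamma^{-4}e^{\gamma^2/4})$. Therefore, uniformly for real $\xi$,

$$
\gamma^2e^{-\gamma^2/4}v_\gamma(\xi)=\frac2\pi\,\frac{\sin[\gamma\xi-\arctan(2\xi/\gamma)]}{\sqrt{1+4\xi^2/\gamma^2}}+O(\gamma^{-2}). \tag{17}
$$

The amplitude estimated as $191/300$ in [2] is thus $2/\pi$, and (17) supplies the full envelope and phase.

## 6. Concluding remarks

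The two errors identified by BS never produce a function that violates the differential equation, but they can remove genuine bound states. The obstruction is a nonzero concomitant with an entire solution of the adjoint equation. It is absent for the harmonic, Morse and Coulomb problems, and it removes the whole discrete spectrum of the Pöschl–Teller wells singled out in table 1.

The criterion refers to a given equation (1), so a state lost in one set of variables may be recovered in another. Normalizability must still be checked separately. Whenever $\sigma$ has a zero, keeping the single constant in (16) makes the method complete for the solutions in $\mathcal E_C$.
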